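\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calD}{\mathcal D}
\newcommand{\calP}{\mathcal P}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The dichotomy theorem for evolutionary semigroups]
{A Short Proof of the Dichotomy Theorem for Evolutionary Semigroups
in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Latushkin and Montgomery-Smith
that an evolutionary family on a Banach space $E$ is hyperbolic exactly
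when the generator $G$ of its evolutionary semigroup is invertible. An
analytic continuation shows that $G^{-1}f$ decays exponentially away
from the support of $f$. The dichotomy projections, their strong
continuity and both exponential estimates are read off from this fact,
and the spectral mapping theorem follows. The same argument works in
$L_p(\bbR;E)$ and in $C_0(\bbR;E)$, and $E$ need not be separable.
\end{abstract}

\maketitle

\section{Introduction}

Consider a well-posed equation $v'(x)=A(x)v(x)$, $x\in\bbR$, in a
complex Banach space $E$, with propagator $\{U(x,s)\}_{x\ge s}$. When
$A$ is constant and bounded, Lyapunov's classical theory applies: $E$
splits into an exponentially decaying and an exponentially growing part
precisely when $\sigma(A)$ misses the imaginary axis. This criterion
fails for unbounded $A$, and also for variable $A(\cdot)$.

Y.~Latushkin and S.~Montgomery-Smith \cite{LM} found a criterion that
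survives. It uses the evolutionary semigroup
\begin{equation}\label{evol}
(e^{tG}f)(x)=U(x,x-t)f(x-t),\qquad x\in\bbR,\ t\ge0,
\end{equation}
whose generator is, formally, $G=-\frac{d}{dx}+A(x)$. Their main theorem
\cite[Theorem~3.4]{LM} concerns $L_p(\bbR;E)$ with $E$ separable. It
says that hyperbolicity (exponential dichotomy) of $\{U(x,s)\}$,
hyperbolicity of $e^{tG}$, and invertibility of $G$ are equivalent, and
that the Riesz projection of $e^G$ is multiplication by a strongly
continuous function $P(\cdot)$. The hard part is to pass from
$0\in\rho(G)$ to the dichotomy.

In this paper we make that passage in one step. Given $s\in\bbR$ and
$v\in E$, we cut off the solution through $v$ by a bump function $\theta$
on $[0,1]$ of integral one, and put
\[
u=G^{-1}\big[\theta(\cdot-s)\,U(\cdot,s)v\big].
\]
To the left of $s$ the function $u$ is a solution of the homogeneous
equation that ends at $u(s)$. To the right of $s+1$ it is the solution
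that starts from $u(s)-v$. We show that
\begin{equation}\label{key}
\|u(x)\|\le Me^{-\lambda|x-s|}\|v\|,\qquad x\in\bbR .
\end{equation}
Hence $P(s)v=v-u(s)$. Inequality \eqref{key} is the bound for the
projections when $x=s$, the stable estimate when $x\ge s+1$, and the
unstable estimate when $x<s$. Its proof uses only the fact that
multiplication by $e^{zx}$, $z\in i\bbR$, conjugates $G$ to $G-z$. We
continue this identity analytically to small real $z$.

The proofs are arranged as follows. Subsection~2.1 contains two lemmas,
on the domain of $G$ and on the decay of $G^{-1}f$. The main theorem is
proved in Subsection~2.2. The remaining theorems of \cite{LM}, which
precede the main one there, come afterwards here. They are the spectral
mapping theorem (Subsection~2.3) and the results for autonomous equations
(Section~3).

Earlier proofs mostly follow one of two routes. On the first route one
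proves a spectral mapping theorem for \eqref{evol}, then shows that the
Riesz projection is a multiplication operator, and then, in $L_p$, that
its symbol is continuous. In \cite{LM} this takes two changes of
variables, a family of weighted shifts on $l_p(\bbZ;E)$ and a
Wiener-type lemma. For other versions and extensions see R.~Rau
\cite{Ra}, the papers \cite{B96,LR,RS}, and the books
\cite[Theorems~3.13 and~3.17]{CL} and \cite[Section~VI.9]{EN}. None of
these three steps is needed below.

The second route goes back to O.~Perron \cite{Pe} and starts from the
solvability of the inhomogeneous equation; see \cite{DK,LRS,MS,MRS}. It
is the one closest to ours. Recent direct accounts are \cite{MH}, for
bounded coefficients, and \cite[Lemmas~3.3--3.7]{DT}, in a more general
setting. There the stable and the unstable estimate are proved
separately. Each requires a uniform bound for the orbits, then a further
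test function to gain a factor $2$ over a fixed time, and then an
iteration. We take from this route the test function, the
description of the two subspaces, and the variation of constants formula
of Lemma~\ref{dom}. The two chains of estimates are replaced by the
single Lemma~\ref{decay}, which also reaches every exponent below the
optimal one.

Analytic continuation of a conjugation by characters is the method of
J.-M.~Combes and L.~Thomas \cite{CT} for Schr\"odinger operators.
A.~G.~Baskakov \cite{B90} used the same conjugation to estimate the
entries of inverse matrices. Thus the theorems below and the
individual devices are known. Our contribution is the proof obtained by
applying the continuation to the point values of $G^{-1}f$.

Notation: $\bbT$ is the unit circle, $B(E)$ is the algebra of bounded
operators on $E$, and $\sigma(\cdot)$, $\rho(\cdot)$, $\calD(\cdot)$ are
the spectrum, resolvent set and domain. We give $\calD(G)$ the graph norm
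$\|u\|_G=\|u\|_F+\|Gu\|_F$, where $F$ is the space on which $G$ acts, and
we write $C_c$ for the continuous compactly supported functions
$\bbR\to E$. Besides elementary properties of generators and resolvents,
we quote from semigroup theory only the spectral inclusion
\begin{equation}\label{incl}
e^{t\sigma(G)}\subset\sigma(e^{tG}),\qquad t>0,
\end{equation}
valid for every $C_0$-semigroup \cite[Chapter~2, Theorem~2.3]{Pa}.

\section{Non-autonomous Case}

In this section $E$ is any complex Banach space, and $F$ is either
$L_p(\bbR;E)$, $1\le p<\infty$, or $C_0(\bbR;E)$. The definitions are
those of \cite{LM}.

\begin{defn}\label{fam}
Operators $U(x,s)\in B(E)$, $x\ge s$, form an {\it evolutionary family}
if
\begin{enumerate}
\item[(i)] $U(x,s)v$ is jointly continuous in $(x,s)$ for every $v\in E$;
\item[(ii)] $U(s,s)=I$, and $U(x,r)U(r,s)=U(x,s)$ whenever $x\ge r\ge s$;
\item[(iii)] $\|U(x,s)\|\le Ce^{\beta(x-s)}$ with constants $C,\beta>0$.
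\end{enumerate}
\end{defn}

For such a family \eqref{evol} defines a $C_0$-semigroup on $F$; strong
continuity is checked on the dense subspace $C_c$ by uniform continuity.
We put $N=\sup\{\|U(x,s)\|:0\le x-s\le1\}$.

\subsection{Pointwise Estimates}

The first lemma is standard. We include its proof for completeness.

\begin{lem}\label{dom}
Every $u\in\calD(G)$ has a continuous representative, and this
representative satisfies
\begin{gather}
\|u(x)\|\le N\|u\|_G,\qquad x\in\bbR,\label{trace}\\
u(x)=U(x,s)u(s)-\int_s^xU(x,r)(Gu)(r)\,dr,\qquad x\ge s.\label{voc}
\end{gather}
\end{lem}

\begin{proof}
For $h\in F$ and a continuous scalar function $\psi$, the element
$\int_0^t\psi(r)e^{rG}h\,dr$ of $F$ is represented by the continuous
function
\[
x\mapsto\int_0^t\psi(r)U(x,x-r)h(x-r)\,dr .
\]
Indeed, for $h\in C_c$ the Riemann sums converge both uniformly and in
$F$. The general case follows by density, because
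$\int_0^1\|h(x-r)\|\,dr\le\|h\|_F$ for all $x$.

Integrating the derivatives of $(1-r)e^{rG}u$ and of $e^{rG}u$ gives
\[
u=\int_0^1e^{rG}\big(u-(1-r)Gu\big)\,dr,\qquad
u=e^{tG}u-\int_0^te^{rG}Gu\,dr .
\]
The first identity yields the continuous representative and
\eqref{trace}. Both sides of the second are then continuous functions,
so they agree at every $x$. For $t=x-s$ this is \eqref{voc}.
\end{proof}

Fix $s\in\bbR$, and let $m_z$ denote multiplication by $e^{z(\cdot-s)}$.
For $z\in i\bbR$ this is an invertible isometry of $F$, and \eqref{evol}
gives $e^{tG}m_z=m_ze^{-zt}e^{tG}$. Therefore
\begin{equation}\label{conj}
G=m_z(G-z)m_{-z},\qquad z\in i\bbR .
\end{equation}

\begin{lem}\label{decay}
Let $0<\lambda<d:=\dist(0,\sigma(G))$. There is a constant $K$ such that,
for every $s\in\bbR$ and every $f\in F$ vanishing outside $[s,s+1]$,
\[
\|(G^{-1}f)(x)\|\le Ke^{-\lambda|x-s|}\|f\|_F,\qquad x\in\bbR .
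\]
\end{lem}

\begin{proof}
Fix $x$. By \eqref{conj}, for imaginary $z$ we have
\begin{equation}\label{cont}
(G^{-1}f)(x)=e^{z(x-s)}\big[(G-z)^{-1}m_{-z}f\big](x).
\end{equation}
The right side is holomorphic in the disk $|z|<d$. Indeed, $m_{-z}f$ is
an entire $F$-valued function because $f$ has compact support, the
resolvent is holomorphic as an operator from $F$ to $\calD(G)$, and
evaluation at $x$ is bounded on $\calD(G)$ by \eqref{trace}. By the
identity theorem, \eqref{cont} holds in the whole disk.

Take $z=-\lambda$ if $x\ge s$, and $z=\lambda$ if $x<s$. Since
$\|m_{\pm\lambda}f\|_F\le e^\lambda\|f\|_F$, the assertion holds with
$K=Ne^\lambda\max_\pm\|(G\pm\lambda)^{-1}\|_{F\to\calD(G)}$.
\end{proof}

\subsection{Hyperbolicity}

\begin{defn}\label{hyp}
An evolutionary family is {\it (spectrally) hyperbolic} if there are
constants $M,\lambda>0$ and a bounded, strongly continuous function
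$P:\bbR\to B(E)$, whose values are projections, such that for $x\ge s$:
\begin{enumerate}
\item[a)] $U(x,s)P(s)=P(x)U(x,s)$;
\item[b)] $\|U(x,s)v\|\le Me^{-\lambda(x-s)}\|v\|$ for $v\in\Im P(s)$,
and\\
$\|U(x,s)v\|\ge M^{-1}e^{\lambda(x-s)}\|v\|$ for $v\in\Ker P(s)$;
\item[c)] $U(x,s)\Ker P(s)$ is dense in $\Ker P(x)$.
\end{enumerate}
\end{defn}

We write $Q(x)=I-P(x)$. By b) the subspace in c) is closed, so $U(x,s)$
maps $\Ker P(s)$ bijectively onto $\Ker P(x)$.

\begin{thm}\label{main}
Let $\{U(x,s)\}_{x\ge s}$ be an evolutionary family on a Banach space
$E$, let $F$ be $L_p(\bbR;E)$, $1\le p<\infty$, or $C_0(\bbR;E)$, and let
$t>0$. The following are equivalent:
\begin{enumerate}
\item[1)] $\{U(x,s)\}_{x\ge s}$ is hyperbolic;
\item[2)] $\sigma(e^{tG})\cap\bbT=\emptyset$ in $F$;
\item[3)] $0\in\rho(G)$ in $F$.
\end{enumerate}
In this case the Riesz projection $\calP$ of $e^{tG}$ for the spectrum
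inside $\bbT$ is given by $(\calP f)(x)=P(x)f(x)$, with $P(\cdot)$ as in
Definition~\ref{hyp}. In particular, $P(\cdot)$ is unique.
\end{thm}

\begin{proof}
2) $\Rightarrow$ 3) is a special case of \eqref{incl}.

\smallskip
3) $\Rightarrow$ 1). Fix $\lambda$ as in Lemma~\ref{decay}. Let $Y$ be
the space of functions $y:\bbR\to E$ such that $y(x)=U(x,r)y(r)$ for all
$x\ge r$, and $\|y(x)\|=O(e^{\lambda x})$ as $x\to-\infty$. Put
\begin{align*}
E_+(s)&=\{v\in E:\ \|U(x,s)v\|=O(e^{-\lambda x})\text{ as }x\to+\infty\},\\
E_-(s)&=\{y(s):\ y\in Y\}.
\end{align*}
These definitions give
\begin{equation}\label{inv}
U(x,s)E_+(s)\subset E_+(x),\qquad U(x,s)E_-(s)=E_-(x),\qquad x\ge s.
\end{equation}
If $y\in Y$ and $y(s)\in E_+(s)$, then $y$ is continuous and decays
exponentially in both directions. So $y\in F$, and $y$ is fixed by the
semigroup. Hence $Gy=0$, and $y=0$. Thus $E_+(s)\cap E_-(s)=\{0\}$, and
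each $y\in Y$ is determined by its value at any one point.

Let $\theta(r)=6r(1-r)$ on $[0,1]$ and $\theta=0$ elsewhere, so that
$\int\theta=1$. For $s\in\bbR$ and $v\in E$ set
\[
f_{s,v}(x)=\theta(x-s)U(x,s)v\quad(\text{zero for }x<s),\qquad
u=u_{s,v}=G^{-1}f_{s,v}.
\]
Since $\|f_{s,v}\|_F\le2N\|v\|$, Lemma~\ref{decay} gives \eqref{key} with
$M=\max\{2NK,Ne^\lambda\}$. By \eqref{voc},
\begin{align}
u(x)&=U(x,r)u(r), && r\le x\le s,\label{left}\\
u(x)&=U(x,s)\big(u(s)-v\big), && x\ge s+1.\label{right}
\end{align}
By \eqref{key} and \eqref{left}, $u$ agrees on $(-\infty,s]$ with an
element of $Y$, namely its continuation by $U(\cdot,s)u(s)$. So
$u(s)\in E_-(s)$. By \eqref{key} and \eqref{right}, $v-u(s)\in E_+(s)$.
Therefore $E=E_+(s)\oplus E_-(s)$, and the projections onto the two
summands are
\begin{equation}\label{proj}
P(s)v=v-u_{s,v}(s),\qquad Q(s)v=u_{s,v}(s).
\end{equation}

We now check Definition~\ref{hyp}. Conditions a) and c) follow from
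\eqref{inv}, and $\|Q(s)\|\le M$ by \eqref{key}. The map
$s\mapsto f_{s,v}$ is continuous into $F$ by (i). Hence, by
\eqref{trace}, $s\mapsto u_{s,v}$ is continuous in the supremum norm, and
so $s\mapsto Q(s)v=u_{s,v}(s)$ is continuous.

If $v\in E_+(s)$, then $u(s)=0$, and \eqref{right} reads
$U(x,s)v=-u(x)$. So \eqref{key} is the first inequality in b) for
$x\ge s+1$. For $s\le x\le s+1$ that inequality holds because
$M\ge Ne^\lambda$.

If $y\in Y$ and $v=y(s)$, then $u(s)=v$. Since an element of $Y$ is
determined by its value at $s$, we have $u=y$ on $(-\infty,s]$. So
\eqref{key} reads
\[
\|y(r)\|\le Me^{-\lambda(s-r)}\|U(s,r)y(r)\|,\qquad r\le s.
\]
As $y(r)$ is an arbitrary vector of $E_-(r)$, this is the second
inequality in b).

\smallskip
1) $\Rightarrow$ 2). Define $(\calP f)(x)=P(x)f(x)$. This is a bounded
projection on $F$ that commutes with the semigroup. By b), for every
$\tau>0$ the operator $e^{\tau G}$ has norm at most $Me^{-\lambda\tau}$
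on $\Im\calP$, and is bounded below by $M^{-1}e^{\lambda\tau}$ on
$\Ker\calP$.

We claim that $e^{\tau G}$ maps $\Ker\calP$ onto itself. The range is
closed, so it suffices to reach every $f$ in the dense subspace
$(I-\calP)C_c$. Let $h(x)\in\Ker P(x)$ be the solution of
$U(x+\tau,x)h(x)=f(x+\tau)$. By b),
\[
\|h(r)-Q(r)h(x)\|\le M\|f(r+\tau)-U(r+\tau,r)Q(r)h(x)\|\to0
\quad\text{as }r\to x.
\]
Since $Q(r)h(x)\to h(x)$, the function $h$ is continuous. Thus
$h\in C_c\cap\Ker\calP$ and $e^{\tau G}h=f$, as claimed.

Taking $\tau=nt$ and letting $n\to\infty$, we see that
$e^{tG}|\Im\calP$ and $(e^{tG}|\Ker\calP)^{-1}$ have spectral radius at
most $e^{-\lambda t}$. This proves 2) and identifies $\calP$ as the Riesz
projection. A strongly continuous function is determined by its
multiplication operator, so $P(\cdot)$ is unique.
\end{proof}

\begin{rem}
The proof gives Definition~\ref{hyp} with any $\lambda<\dist(0,\sigma(G))$.
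No exponent larger than this distance can occur, by \eqref{incl} and the
spectral radius bounds just obtained.
\end{rem}

\subsection{The Spectral Mapping Theorem}

The next statement, together with Theorem~\ref{main}, contains
\cite[Theorem~3.1]{LM}.

\begin{thm}\label{smt}
In $F$ one has $\sigma(G)+i\bbR=\sigma(G)$ and
\[
\sigma(e^{tG})\setminus\{0\}=e^{t\sigma(G)},\qquad t>0 .
\]
\end{thm}

\begin{proof}
The first equality follows from \eqref{conj}. For the second, let
$e^{tz}\in\sigma(e^{tG})$. The evolutionary semigroup of the family
$e^{-z(x-s)}U(x,s)$ has generator $G-z$, and $1\in\sigma(e^{t(G-z)})$.
Theorem~\ref{main} gives $z\in\sigma(G)$. The opposite inclusion is
\eqref{incl}.
\end{proof}

\section{Autonomous Case}

Now let $U(x,s)=e^{(x-s)A}$, where $A$ generates a $C_0$-semigroup on
$E$. Following \cite{LM} we write $B$ for $G$, so that
$(e^{tB}f)(x)=e^{tA}f(x-t)$. We recover Theorem~2.5 of \cite{LM} in
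Subsection~3.1, and its Theorems~2.2 and~2.3 in Subsection~3.2.

\subsection{Real Line}

\begin{thm}
Let $F$ be as in Theorem~\ref{main}, and let $t>0$. The following are
equivalent:
\begin{enumerate}
\item[1)] $\sigma(e^{tA})\cap\bbT=\emptyset$ in $E$;
\item[2)] $\sigma(e^{tB})\cap\bbT=\emptyset$ in $F$;
\item[3)] $0\in\rho(B)$ in $F$.
\end{enumerate}
\end{thm}

\begin{proof}
2) $\Leftrightarrow$ 3) is part of Theorem~\ref{main}.

3) $\Rightarrow$ 1). Take $P(\cdot)$ from Theorem~\ref{main}. Its
translates also satisfy Definition~\ref{hyp}, so by uniqueness it is a
constant $P$. By a)--c), both $e^{tA}|\Im P$ and $(e^{tA}|\Ker P)^{-1}$
have spectral radius less than one.

1) $\Rightarrow$ 2). Let $P$ be the Riesz projection of $e^{tA}$ for the
spectrum inside $\bbT$, and split $F$ into the functions with values in
$\Im P$ and those with values in $\Ker P$. The operator $e^{tB}$ is
multiplication by $e^{tA}$ composed with a translation, which is an
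invertible isometry commuting with it. So $e^{tB}$ on the first summand,
and its inverse on the second, have spectral radius less than one.
\end{proof}

\subsection{Periodic Case}

Here $F$ is the space $L_p([0,2\pi];E)$, $1\le p<\infty$, or
$C([0,2\pi];E)$, of $2\pi$-periodic functions on $\bbR$. Lemma~\ref{dom}
and its proof remain valid, with the continuous periodic functions in
place of $C_c$. The link between periodic solutions and
$\rho(e^{2\pi A})$ used below is due to J.~Pr\"uss \cite{Pr}.

\begin{thm}
The following are equivalent:
\begin{enumerate}
\item[1)] $1\in\rho(e^{2\pi A})$ in $E$;
\item[2)] $1\in\rho(e^{2\pi B})$ in $F$;
\item[3)] $0\in\rho(B)$ in $F$;
\item[4)] $i\bbZ\subset\rho(A)$, and for some constant $c$ and all finite
sequences $\{v_k\}\subset E$,
\[
\Big\|\sum_k e^{ikx}(A-ik)^{-1}v_k\Big\|_F\le
c\,\Big\|\sum_k e^{ikx}v_k\Big\|_F .
\]
\end{enumerate}
\end{thm}

\begin{proof}
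1) $\Rightarrow$ 2) holds because $e^{2\pi B}$ is multiplication by
$e^{2\pi A}$, and 2) $\Rightarrow$ 3) follows from \eqref{incl}.

3) $\Rightarrow$ 1). Given $v\in E$, let $f\in F$ equal
$\theta(x)e^{xA}v$ on $[0,2\pi]$, and let $u=B^{-1}f$. By \eqref{voc},
$u(0)=u(2\pi)=e^{2\pi A}(u(0)-v)$. That is,
$(I-e^{2\pi A})(v-u(0))=v$, so $I-e^{2\pi A}$ is onto. If
$e^{2\pi A}v=v$, then $x\mapsto e^{xA}v$ extends to a periodic function
fixed by the semigroup. This function lies in $\Ker B$, so $v=0$.

3) $\Leftrightarrow$ 4). For $w\in\calD(A)$ we have
$B(e^{ikx}w)=e^{ikx}(A-ik)w$. Hence, when $i\bbZ\subset\rho(A)$, the
operator $B$ takes the left sum in 4) to the right one. If 3) holds, then
$i\bbZ\subset\rho(A)$ by 1) and \eqref{incl}, and the inequality holds
with $c=\|B^{-1}\|$.

Conversely, assume 4). Trigonometric polynomials are dense in $F$ by
Fej\'er's theorem and $B$ is closed, so the inequality shows that $B$ is
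onto. If $Bu=0$, then $e^{tB}u=u$ for all $t\ge 0$, and the Fourier
coefficients of $u$ satisfy $e^{t(A-ik)}\hat u(k)=\hat u(k)$. Therefore
$\hat u(k)\in\Ker(A-ik)=\{0\}$ for every $k$, and $u=0$.
\end{proof}

\end{document}
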